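\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{hyperref,amsthm,amsfonts,amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tr}{^{\mathsf{T}}}
\newcommand{\DEF}{\sl}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Cutting a unit interval graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\sloppy

\begin{abstract}
We study the {\em maximum cut problem} on unit interval graphs: Given an intersection graph of intervals of equal length, split its vertices into two parts so that as many edges as possible run between the parts.
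Whether this can be done in polynomial time is a long-standing question, and two published algorithms for it turned out to be incorrect.
We prove that no polynomial-time algorithm exists unless $\mathrm{FPT}=\mathrm{W}[1]$.
More precisely, the problem is W[1]-hard on unweighted unit interval graphs when parameterized by the independence number.
Earlier hardness results for interval graphs needed at least two interval lengths.
\end{abstract}

\maketitle

\section{Introduction}

Recall the maximum cut problem: Given a graph $G$ and an integer $t$, decide whether the vertices of $G$ can be split into two parts with at least $t$ edges between them.
Its complexity on interval graphs appears as an open question in Johnson's column of 1985~\cite{Joh85}.
Adhikary, Bose, Mukherjee, and Roy~\cite{ABMR23} eventually showed that it is NP-complete.
The number of distinct interval lengths needed for this was then lowered to four by de Figueiredo, de Melo, Oliveira, and Silva~\cite{FMOS24}, and to two by Barsukov and Roy~\cite{BR22}.

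These reductions connect distant gadgets by long intervals, so they say nothing about unit interval graphs (equivalently, proper interval graphs), where all intervals have the same length.
Polynomial-time algorithms for this class were announced twice, but both were flawed.\footnote{The first is in~\cite{BKN99}, and the error was reported in~\cite{BFGKN04}. The second is in~\cite{BES17}, and it was refuted in~\cite{KMN21}.}
Kratochv\'il, Masa\v{r}\'ik, and Novotn\'a~\cite{KMN21} gave a subexponential algorithm, as well as an $n^{O(p)}$-time algorithm for graphs whose standard arrangement into cliques has $p$ columns.
We are not aware of any published hardness result for the class.

In this paper we show that the maximum cut problem on unit interval graphs cannot be solved in polynomial time unless $\mathrm{FPT}=\mathrm{W}[1]$.
We turn an instance of {\DEF Clique}, asking for $\ell$ pairwise adjacent vertices in an $n$-vertex graph, into an equivalent instance of the maximum cut problem on a unit interval graph with at most $f(\ell)\,n^{36}$ vertices and $O(\ell^{6})$ columns.
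In particular, the exponent in the $n^{O(p)}$ bound above cannot be replaced by a constant, even at the price of an arbitrary computable factor depending on $p$.
Since $f$ is not a polynomial, our reduction does not establish NP-hardness.

The proof has some features in common with the work of Joret and Vetta~\cite{JV15} on matroid rank reduction.
They reduce Clique to the maximum vertex cover problem in bipartite graphs by giving each vertex and each edge a pair of adjacent vertices.
They then show that every solution can be made ``nice'', and that the value of a nice solution is governed by a small program in a few counts, whose best value is reached only by a clique.
In another reduction they use copies of vertices to set prices.
Our proof proceeds in two steps.

First, we use copies and a normalization to nice cuts to show that the maximum cut problem can simulate a certain kind of quadratic program, whose variables count copies on one side of the cut.
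The rigid chains of large cliques used here are in the spirit of the gadgets of~\cite{ABMR23}.

Secondly, we encode Clique in such a program, with a chain of pairs for each of the $\ell$ vertices and $\binom{\ell}{2}$ edges of the clique sought.
Here lies the main difficulty: the incidences between these gadgets cannot be drawn in a unit interval graph, since any path that passes a gadget is adjacent to it.
We therefore let all gadgets interact through one shared structure, and we use linear algebra to make the unwanted interactions cancel.
Producing an interaction by eliminating weakly coupled auxiliary variables is an idea familiar from the perturbation gadgets of Hamiltonian complexity~\cite{KKR06}.
The encoding of edges by a Sidon set is standard; see for instance~\cite{GKO21}.

\section{Preliminaries}
\label{sec:preliminaries}

Graphs are finite, simple and unweighted.
We write $|G|$ and $||G||$ for the numbers of vertices and edges of $G$, and $\mc(G)$ for the maximum number of edges in a cut.
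The Euclidean norm of a vector $x$ is denoted by $|x|$, and $f$ always stands for a computable function, not necessarily the same at each occurrence.
The only outside result we need is that Clique is W[1]-complete when parameterized by $\ell$~\cite{DF95}.
Thus it can be solved in time $f(\ell)\,n^{O(1)}$ if and only if $\mathrm{FPT}=\mathrm{W}[1]$.

A {\DEF layout} of a graph gives each vertex a {\DEF column} $c\in\Z$ and a {\DEF height} $\theta\in(0,1)$ in such a way that two distinct vertices are adjacent exactly when
\begin{itemize}
\item they are in the same column, or
\item they are in consecutive columns $c$ and $c+1$, and the one in column $c$ is at least as high as the other.
\end{itemize}
Several vertices may have the same column and height.
A graph with a layout is a unit interval graph, as witnessed by the intervals $[c+\theta,\,c+\theta+1]$.
This is essentially the representation of Heggernes, Meister, and Papadopoulos~\cite{HMP09}.
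Each column is a clique, so the independence number is at most the number of columns.

Let $A_G$ be the adjacency matrix of $G$ {\em with ones on the diagonal}.
We describe a cut by a {\DEF signing} $s\in\{-1,1\}^{V(G)}$, and define its {\DEF energy} as
$$
\En_G(s):=\tfrac12\, s\tr A_G\, s=\tfrac12|G|+\sum_{xy\in E(G)}s_xs_y .
$$
Clearly
\begin{equation}
\label{eq:energy}
\min_s \En_G(s)=\tfrac12|G|+||G||-2\mc(G).
\end{equation}
Given a signing, the {\DEF force} of a set $P\subseteq V(G)$ on a vertex $x$ is the sum of $s_y$ over the neighbors $y$ of $x$ in $P$.

A {\DEF unit interval program} consists of a graph $F$ with a layout in columns $1,\dots,m$ in which all heights are distinct, together with a closed interval $I_v$ of positive length and a convex function $\varphi_v:I_v\to\R$ for each $v\in V(F)$.
The functions are piecewise polynomial of degree at most $2$, and are given explicitly by rational data.
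The goal is to compute the minimum, denoted $\OPT$, of
$$
\Phi(x):=\tfrac12\, x\tr A_F\, x+\sum_{v\in V(F)}\varphi_v(x_v)
\qquad\text{over } x\in\prod_{v\in V(F)} I_v .
$$
Note that $\Phi$ need not be convex.
For a positive integer $M$, the program is {\DEF $M$-bounded} if the endpoints of each $I_v$ are multiples of $1/M$ lying in $[-M,M]$, and each $\varphi_v$ is $M$-Lipschitz.

\section{Unit Interval Programs}
\label{sec:programs}

We begin by showing that an algorithm for the maximum cut problem on unit interval graphs can solve unit interval programs to high accuracy.
We pass through an intermediate problem.
A {\DEF blow-up} $F'$ of $F$ is obtained by replacing each vertex by a clique of {\DEF copies}, where copies of distinct vertices are adjacent if and only if the originals are.
Given a function $h:V(F')\to\Z$, let
$$
\En(F',h):=\min_s\Big(\En_{F'}(s)+\sum_{x\in V(F')}h(x)s_x\Big).
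$$
Throughout this section we let $r:=|F|$.

\begin{lemma}
\label{lem:copies}
Consider an $M$-bounded unit interval program, and let $q:=4r^2M^2$ and $T:=12r^3M^3$.
In time polynomial in $M$ and the size of the program, one can construct a blow-up $F'$ with at most $T$ copies of each vertex, a function $h:V(F')\to\Z\cap[-T,T]$, and a rational number $\gamma$ such that
$$
\left|\OPT-\frac{\En(F',h)-\gamma}{q^2}\right|\leq\frac1M .
$$
\end{lemma}
\begin{proof}
Let $\mu_v$ be the midpoint of $I_v$, and let $n_v$ be $q/2$ times its length.
Then $n_v$ is a positive integer and $n_v\leq qM\leq T$.
Consider the grid of points $\mu+X/q$ with $X_v\in\{-n_v,-n_v+2,\dots,n_v\}$ for all $v$.
Every feasible point is within $1/q$ of a grid point in each coordinate, and $\Phi$ is $2rM$-Lipschitz in each coordinate.
Hence the minimum $\OPT'$ of $\Phi$ on the grid satisfies $0\leq\OPT'-\OPT\leq 2r^2M/q$.

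Let $\psi_v(t):=q\,(A_F\mu)_v\,t+q^2\varphi_v(\mu_v+t/q)$ for $t\in[-n_v,n_v]$.
This function is convex and $2rqM$-Lipschitz, and
$$
q^2\,\Phi(\mu+X/q)=\tfrac12X\tr A_FX+\sum_v\psi_v(X_v)+\tfrac12q^2\mu\tr A_F\,\mu .
$$
Take $n_v$ copies of $v$, and let the value of $h$ on the $i$th copy be
$$
h_{v,i}:=\left\lfloor\frac{\psi_v(2i-n_v)-\psi_v(2i-2-n_v)}{2}\right\rfloor .
$$
We have $|h_{v,i}|\leq 3rqM=T$, and $h_{v,i}$ is non-decreasing in $i$ by convexity.

Consider the signings of $F'$ in which exactly $j_v$ copies of each vertex $v$ are positive, and let $X_v:=2j_v-n_v$.
All of them have energy $\frac12X\tr A_FX$.
The sum $\sum_x h(x)s_x$ is smallest when the first $j_v$ copies of each $v$ are the positive ones.
In that case the copies of $v$ contribute
$$
2\sum_{i\leq j_v}h_{v,i}-\sum_{i\leq n_v}h_{v,i},
$$
which is within $2n_v$ of $\psi_v(X_v)-\psi_v(-n_v)-\sum_i h_{v,i}$.
Therefore, for an explicit constant $\gamma$, the number $\En(F',h)-\gamma$ is within $2rqM$ of $q^2\,\OPT'$.
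The total error is at most $2r^2M/q+2rM/q\leq 1/M$.
\end{proof}

Next we dispose of $h$.
The idea is that a chain of equal cliques with alternating signs, one clique per column, exerts no force on a vertex at another height, because that vertex sees two consecutive cliques of the chain.
Small changes to such a chain then produce any force we like.

\begin{lemma}
\label{lem:forces}
Let $F$ have a layout in columns $1,\dots,m$ with distinct heights.
Let $F'$ be a blow-up of $F$ with at most $T$ copies of each vertex, and let $h:V(F')\to\Z\cap[-T,T]$.
In time $f(r,m)\,T^{O(1)}$ one can construct a graph $G$ with at most $f(r,m)\,T$ vertices, a layout of $G$ with $m+4r+5$ columns, and a rational number $\gamma'$ such that $\min_s\En_G(s)=\gamma'+\En(F',h)$.
\end{lemma}
\begin{proof}
Enumerate the vertices of $F$ as $v_1,\dots,v_r$ by increasing height.
Let $c_j$ be the column of $v_j$, and let $V_j$ be its set of copies.
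Put $c_0:=1$ and $p:=m+4r+5$, and define
$$
W_{r+1}:=r2^rT,\qquad W_j:=128p\,W_{j+1}\quad(0\leq j\leq r).
$$
Let $e_0:=W_0/8$, and define integers $e_1,\dots,e_r$ by the equations
\begin{equation}
\label{eq:offsets}
e_j+\sum_{i>j,\ c_i=c_j}e_i-\sum_{1\leq i<j,\ c_i=c_j+1}e_i=T\qquad(1\leq j\leq r).
\end{equation}
Every index $i$ in the two sums belongs to a vertex that is in a later column than $v_j$, or higher in the same column.
Thus the system is triangular, and its solution satisfies $|e_j|\leq 2^rT$ for $j\geq1$.
In particular $|e_j|\leq W_j/8$ for all $j\geq 0$.

The graph $G$ consists of $F'$ and of {\DEF chains} $P_0,\dots,P_r$.
The chain $P_j$ has one clique $P_{j,c}$ in each column $c$ with
$$
-2(r+1-j)\leq c\leq m+2(r+1-j).
$$
Its first and last cliques have $W_j/2$ vertices.
The other cliques are called {\DEF inner}; such a clique $P_{j,c}$ has $W_j$ vertices if $c<c_j$, and $W_j+e_j$ vertices if $c\geq c_j$.
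Altogether $G$ has $p$ columns and at most $f(r,m)\,T$ vertices.

To fix the heights, choose disjoint closed intervals $J_0<J_1<\dots<J_r$ of positive length in $(0,1)$.
All vertices of $P_0$ get one common height in $J_0$.
For $j\geq1$, the cliques $P_{j,c}$ with $c\leq c_j$ are put at the top of $J_j$, and those with $c\geq c_j+2$ at the bottom of $J_j$.
The set $V_j$ goes in column $c_j$.
The vertices of $V_j\cup P_{j,c_j+1}$ receive distinct heights in the interior of $J_j$, in such a way that each $x\in V_j$ is higher than exactly
$$
t(x):=T-(-1)^{c_j}h(x)
$$
vertices of $P_{j,c_j+1}$.
This is possible because $0\leq t(x)\leq 2T\leq|P_{j,c_j+1}|$.

The copies induce $F'$ in this layout, and consecutive cliques of a chain are completely joined.
A vertex in column $c$ with height above $J_i$ is adjacent in $P_i$ precisely to $P_{i,c}\cup P_{i,c+1}$.
If its height is below $J_i$, it is adjacent precisely to $P_{i,c-1}\cup P_{i,c}$.
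(Cliques that do not exist are treated as empty.)

Call a signing {\DEF nice on $P_j$} if every vertex of $P_{j,c}$ has sign $(-1)^c$, for all $c$, and {\DEF nice} if it is nice on all chains.
If a signing is nice on $P_i$, then for two consecutive inner cliques we have
\begin{equation}
\label{eq:two}
\sum_{x\in P_{i,c-1}\cup P_{i,c}}s_x=
\begin{cases}
(-1)^{c_i}e_i&\text{if }c=c_i,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
By the choice of the column ranges, all cliques of $P_i$ that have a neighbor in $F'$ or in a chain $P_j$ with $j>i$ are inner.

\begin{claim}
\label{claim:force}
In a nice signing, the force of $P_0\cup\dots\cup P_r$ on each $x\in V(F')$ is $h(x)$.
\end{claim}
\begin{proof}
Let $x\in V_j$.
Its neighbors in $P_j$ are the vertices of $P_{j,c_j-1}\cup P_{j,c_j}$ and $t(x)$ vertices of $P_{j,c_j+1}$.
They contribute $(-1)^{c_j}(e_j-t(x))$.
By~\eqref{eq:two}, a chain $P_i$ with $i>j$ contributes $(-1)^{c_j}e_i$ if $c_i=c_j$, and nothing otherwise.
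A chain $P_i$ with $i<j$ contributes $-(-1)^{c_j}e_i$ if $c_i=c_j+1$, and nothing otherwise; in particular $P_0$ contributes nothing.
By~\eqref{eq:offsets} the total is $(-1)^{c_j}(T-t(x))=h(x)$.
\end{proof}

\begin{claim}
\label{claim:nice}
Some signing of $G$ of minimum energy is nice.
\end{claim}
\begin{proof}
Let $s$ have minimum energy.
Replacing $s$ by $-s$ if needed, we may assume that the signs in $P_{0,0}$ have a non-negative sum.
We prove by induction on $j$ that $s$ is nice on $P_j$.
So suppose that it is nice on $P_0,\dots,P_{j-1}$.

Let $x\in P_j$.
The force of $V(F')$ on $x$ is at most $rT\leq W_{j+1}$ in absolute value.
By~\eqref{eq:two}, that of $P_1\cup\dots\cup P_{j-1}$ is at most $r2^rT\leq W_{j+1}$.
That of $P_{j+1}\cup\dots\cup P_r$ is at most $\sum_{i>j}\frac94W_i\leq 3W_{j+1}$.
Hence
\begin{equation}
\label{eq:outside}
\text{the force of $V(G)\setminus(P_0\cup P_j)$ on $x$ is at most $5W_{j+1}$ in absolute value.}
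\end{equation}
Suppose that $j\geq1$.
By~\eqref{eq:two}, the force of $P_0$ on $x$ is $-W_0/8$ if $x\in P_{j,0}$, and is zero otherwise.
All other forces on $x$ add up to at most $5W_{j+1}+\frac{27}{8}W_j<W_0/8$.
So every $x\in P_{j,0}$ has sign $+1$, as otherwise changing its sign would lower the energy.

Now let $j\geq 0$ again.
Write $N_c:=|P_{j,c}|$, and let $\beta_c\in[-1,1]$ be $(-1)^c$ times the average sign in $P_{j,c}$.
We know that $\beta_0\geq0$.
Let $s'$ be the signing that is nice on $P_j$ and agrees with $s$ elsewhere, and let $\Delta:=\sum_c(1-\beta_c)$.
We must show that $\Delta=0$.

The energy of $s$ within $G[P_j]$ is $\frac12\sum_cN_c^2\beta_c^2-\sum_cN_cN_{c+1}\beta_c\beta_{c+1}$.
Using the identity
\begin{equation}
\label{eq:identity}
2(1-\beta\beta')=(1-\beta^2)+(1-\beta'^2)+(\beta-\beta')^2,
\end{equation}
we see that it exceeds the energy of $s'$ within $G[P_j]$ by
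$$
\frac12\sum_cN_c(N_{c-1}+N_{c+1}-N_c)(1-\beta_c^2)+\frac12\sum_cN_cN_{c+1}(\beta_c-\beta_{c+1})^2 ,
$$
where $N_c:=0$ outside the range of $P_j$.
Inner cliques have between $\frac78W_j$ and $\frac98W_j$ vertices, so $N_c\geq W_j/2$ and $N_{c-1}+N_{c+1}-N_c\geq W_j/4$ for every clique of the chain.
The excess is thus at least
$$
\frac{W_j^2}{16}\Big(\sum_c(1-\beta_c^2)+\sum_c(\beta_c-\beta_{c+1})^2\Big),
$$
where the second sum runs over pairs of consecutive cliques.
If all $\beta_c$ are non-negative, then the expression in parentheses is at least $\Delta$.
If not, then since $\beta_0\geq0$ there is a $c$ with $\beta_c\beta_{c+1}\leq0$, and by~\eqref{eq:identity} the expression is at least $2\geq\Delta/p$.
In both cases the excess is at least $W_j^2\Delta/(16p)=8W_jW_{j+1}\Delta$.

On the other hand, $s$ and $s'$ differ on $\frac12\sum_cN_c(1-\beta_c)\leq\frac9{16}W_j\Delta$ vertices, and for $j\geq1$ the force of $P_0$ on each of them is zero.
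By~\eqref{eq:outside}, the contribution of the edges leaving $P_j$ changes by at most $2\cdot5W_{j+1}\cdot\frac9{16}W_j\Delta\leq6W_jW_{j+1}\Delta$.
Hence $\En_G(s')\leq\En_G(s)-2W_jW_{j+1}\Delta$, which forces $\Delta=0$.
\end{proof}

Let $\gamma'$ be the energy of a nice signing within $G[P_0\cup\dots\cup P_r]$.
By Claim~\ref{claim:force}, the least energy of a nice signing of $G$ is $\gamma'+\En(F',h)$.
Claim~\ref{claim:nice} completes the proof.
\end{proof}

Lemmas~\ref{lem:copies} and~\ref{lem:forces}, together with~\eqref{eq:energy}, yield the following.

\begin{theorem}
\label{th:simulation}
Given an $M$-bounded unit interval program with $r$ vertices and $m$ columns, one can construct a graph $G$ with at most $f(r,m)\,M^3$ vertices, a layout of $G$ with $m+4r+5$ columns, and rational numbers $\nu$ and $\nu'>0$ such that
$$
\big|\OPT-(\nu-\nu'\mc(G))\big|\leq 1/M .
$$
The running time is $f(r,m)$ times a polynomial in $M$ and the size of the program.
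\end{theorem}

\section{The Maximum Cut Problem in Unit Interval Graphs}
\label{sec:maxcut}

We can now state our main result.

\begin{theorem}
\label{th:main}
Given an $n$-vertex graph $H$ and an integer $\ell$, one can construct in time $f(\ell)\,n^{O(1)}$ a unit interval graph $G$ and an integer $t$ such that $H$ has an $\ell$-clique if and only if $\mc(G)\geq t$.
The graph $G$ has at most $f(\ell)\,n^{36}$ vertices and a layout with $O(\ell^6)$ columns.

Consequently, the maximum cut problem on unit interval graphs is \textup{W[1]}-hard when parameterized by the independence number, and it has no polynomial-time algorithm unless $\mathrm{FPT}=\mathrm{W}[1]$.
\end{theorem}

The proof relies on two technical lemmas.
The first one expresses Clique as a small program.
We may assume that $\ell\geq3$, that $V(H)=\{1,\dots,n\}$, and that $H$ has at least two edges.
Let
$$
k:=\ell+\binom{\ell}{2}\qquad\text{and}\qquad U:=8n^3 .
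$$
We use $k$ variables $u_1,\dots,u_k$.
The first $\ell$ of them stand for the vertices of a clique, and the others for its edges.
Number the pairs $1\leq i<j\leq\ell$ by distinct indices $e(i,j)\in\{\ell+1,\dots,k\}$, and let $Q$ be the symmetric matrix with
$$
u\tr Qu=\sum_{1\leq i<j\leq\ell}\big(u_{e(i,j)}-u_i-u_j\big)^2 .
$$
Give each $v\in V(H)$ the label $\lambda(v):=v+3nv^2$, and put
$$
Z_i:=\{\lambda(v):v\in V(H)\}\quad(i\leq\ell),\qquad
Z_i:=\{\lambda(v)+\lambda(v'):vv'\in E(H)\}\quad(i>\ell).
$$
These are sets of integers in $[0,U]$.
Let $\overline Z_i:=[\min Z_i,\max Z_i]$, and let $g_i:\overline Z_i\to\R$ be the piecewise linear function that interpolates $\zeta\mapsto\zeta^2/2$ at the points of $Z_i$.
It is convex and $U$-Lipschitz.
Finally, for $u\in\R^k$ and $\zeta\in\prod_i\overline Z_i$ define
$$
\Psi(u,\zeta):=\tfrac12u\tr Qu+\sum_{i=1}^k\Big(\tfrac12u_i^2-\zeta_iu_i+g_i(\zeta_i)\Big).
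$$

\begin{lemma}
\label{lem:program}
If $H$ has an $\ell$-clique, then $\Psi(u,u)=0$ for some $u\in\prod_iZ_i$.
Otherwise $\Psi(u,\zeta)\geq1/8$ for all $u$ and $\zeta$.
\end{lemma}
\begin{proof}
Given a clique $v_1,\dots,v_\ell$, take $u_i:=\lambda(v_i)$ and $u_{e(i,j)}:=u_i+u_j$.
Then $\Psi(u,u)=0$.

Now suppose that $H$ has no $\ell$-clique, and fix $u$.
The function $\Psi(u,\cdot)$ is a sum of piecewise linear functions of the individual $\zeta_i$, so we may assume that $\zeta_i\in Z_i$ for all $i$.
Then
$$
\Psi(u,\zeta)=\tfrac12u\tr Qu+\tfrac12\sum_i(u_i-\zeta_i)^2 .
$$
Write $\zeta_i=\lambda(v_i)$ for $i\leq\ell$.
There are indices $i<j\leq\ell$ such that $v_iv_j$ is not an edge of $H$ (possibly $v_i=v_j$).
The sum $\lambda(v)+\lambda(v')$ determines both $v+v'$ and $v^2+v'^2$, hence the multiset $\{v,v'\}$.
So, with $e:=e(i,j)$, the integer $\zeta_e-\zeta_i-\zeta_j$ is non-zero.
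It is the sum of the four numbers
$$
u_e-u_i-u_j,\qquad \zeta_e-u_e,\qquad u_i-\zeta_i,\qquad u_j-\zeta_j ,
$$
whose squares therefore add up to at least $1/4$.
\end{proof}

The second lemma describes the shared structure that will produce the term $u\tr Qu$.
Let $R:=2k$ and $m:=k(R+2)$.
Split $\{1,\dots,m\}$ into consecutive {\DEF blocks} $C_1,\dots,C_k$ of $R+2$ columns each.
A column is {\DEF interior} if it is neither the first nor the last one of its block.
For a real vector $z=(z_{c,\rho})$, indexed by $1\leq c\leq m$ and $1\leq\rho\leq R$, let
$$
S_c:=\sum_{\rho}z_{c,\rho},\qquad S_{m+1}:=0,\qquad \sigma_c:=S_c+S_{c+1},
$$
and for $\Gamma>0$ define the quadratic form
$$
\Lambda(z):=\Gamma|z|^2+\sum_{c=1}^mS_c^2+2\sum_{c=1}^{m-1}\sum_{\rho'<\rho}z_{c,\rho}\,z_{c+1,\rho'}-\sum_{c=1}^m\sigma_c^2 .
$$

\begin{lemma}
\label{lem:shared}
From $\ell$ alone one can compute a positive integer $\Gamma$, rational numbers $w_1,\dots,w_m$ that vanish outside the interior columns, and rational numbers $d_1,\dots,d_k\geq0$, such that $\Lambda$ is positive definite and, for every $u\in\R^k$,
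$$
\min_z\Big(\tfrac12\Lambda(z)+\sum_{i=1}^ku_i\sum_{c\in C_i}w_c\sigma_c\Big)=\tfrac12u\tr Qu-\tfrac12\sum_{i=1}^kd_iu_i^2 .
$$
\end{lemma}
\begin{proof}
Expanding $\sigma_c^2$ shows that $\Lambda(z)=z\tr(\Gamma I-Y)z$, where $Y$ is the symmetric matrix with
$$
z\tr Yz=\sum_{c=2}^mS_c^2+2\sum_{c=1}^{m-1}\sum_{\rho\leq\rho'}z_{c,\rho}\,z_{c+1,\rho'} .
$$
Hence $\Lambda$ is positive definite for large $\Gamma$.
Let $\chi_c$ be the vector with $\chi_c\tr z=\sigma_c$, and let
$$
K(c,c'):=\chi_c\tr(\Gamma I-Y)^{-1}\chi_{c'}=\sum_{a\geq0}\Gamma^{-a-1}\,\chi_c\tr Y^a\chi_{c'} ,
$$
where the series converges for large $\Gamma$.
Let $K_{ij}$ be the $R\times R$ matrix of the numbers $K(c,c')$ with $c$ interior in $C_i$ and $c'$ interior in $C_j$.

We first show that, for large $\Gamma$, all matrices $K_{ij}$ with $i<j$ are invertible.
Let $c$ and $c'$ index an entry of such a matrix.
The vector $\chi_c$ is supported on columns $c$ and $c+1$, and $Y$ only links equal or consecutive columns.
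So the first non-zero term of the series has $a=c'-c-1$.
Its coefficient counts the non-decreasing sequences $\rho_{c+1}\leq\dots\leq\rho_{c'}$ in $\{1,\dots,R\}$.
Thus, as $\Gamma\to\infty$,
$$
\Gamma^{c'-c}K(c,c')\longrightarrow\pi(c'-c),\qquad\text{where}\quad\pi(x):=\binom{x+R-1}{R-1}.
$$
Scaling rows and columns preserves invertibility, so it suffices to check that the matrix $(\pi(c'-c))$ is invertible.
Suppose that $\sum_c\alpha_c\,\pi(c'-c)=0$ for the $R$ values of $c'$.
Since $\pi$ is a polynomial of degree exactly $R-1$, the polynomial $\sum_c\alpha_c\,\pi(x-c)$ is identically zero.
The derivatives of $\pi$ of orders $0,\dots,R-1$ are linearly independent, so Taylor's formula gives $\sum_c\alpha_cc^{\,b}=0$ for $b=0,\dots,R-1$.
This is a Vandermonde system, and hence $\alpha=0$.

We can thus find, by trying the positive integers in turn, a value of $\Gamma$ for which $\Lambda$ is positive definite and all $K_{ij}$ with $i<j$ are invertible.
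Fix this value.

Next we choose vectors $\mathbf w_1,\dots,\mathbf w_k\in\Q^R$, in this order, such that
\begin{equation}
\label{eq:couplings}
\mathbf w_i\tr K_{ij}\mathbf w_j=-Q_{ij}\qquad(i<j).
\end{equation}
We maintain the invariant that, once $\mathbf w_1,\dots,\mathbf w_i$ are chosen, the vectors $K_{1j}\tr\mathbf w_1,\dots,K_{ij}\tr\mathbf w_i$ are linearly independent for every $j>i$.
When we come to $\mathbf w_i$, the equations~\eqref{eq:couplings} that relate it to earlier vectors are independent by the invariant.
They define a rational affine space of dimension $R-i+1$.
For each $j>i$, the choices of $\mathbf w_i$ that would violate the invariant form a subspace of dimension $i-1$, because $K_{ij}$ is invertible.
As $R-i+1>i-1$, these finitely many subspaces miss some rational point of the affine space, and we can find one by enumeration.

Let the numbers $w_c$ for the interior columns of $C_i$ be the entries of $\mathbf w_i$.
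The minimum in the statement equals $-\frac12\sum_{i,j}u_iu_j\,\mathbf w_i\tr K_{ij}\mathbf w_j$.
By~\eqref{eq:couplings} it has the required form, with $d_i:=Q_{ii}+\mathbf w_i\tr K_{ii}\mathbf w_i$.
Finally $d_i\geq0$, since both $Q$ and $K_{ii}$ are positive semidefinite.
\end{proof}

We are ready for the reduction.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\Gamma$, $w_c$ and $d_i$ from Lemma~\ref{lem:shared}.
In this proof the constants hidden in $O(\cdot)$ depend only on $\ell$, and they can be computed from these data.
Let $D:=D_0U^2$ and $\delta:=1/D$, where $D_0$ is a large integer depending only on $\ell$, to be fixed at the end.
Let $\kappa_c:=1-\delta w_c$.
We take $D_0$ large enough that $\frac12\leq\kappa_c\leq2$ for all $c$.

We construct a unit interval program, using the same name for a vertex and its variable.
Column $c$ of the graph $F$ contains a pair $a_c,b_c$ and the vertices $z_{c,1},\dots,z_{c,R}$.
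The last column of $C_i$, which we denote by $c(i)$, contains one more vertex $y_i$.
The heights increase along the following list.
First come the vertices $z_{c,\rho}$, in lexicographic order of $(\rho,c)$.
Then, for $i=1,\dots,k$ in turn, come the vertices $a_c$ with $c\in C_i$ by increasing $c$, the vertex $y_i$, and the vertices $b_c$ with $c\in C_i$ by increasing $c$.
The edges between distinct columns are thus exactly:
\begin{itemize}
\item $z_{c,\rho}\,z_{c+1,\rho'}$ for $\rho'<\rho$;
\item the edges from each vertex $a_c$, $b_c$ or $y_i$ to all $z$-vertices of the next column;
\item $b_c\,a_{c+1}$ whenever $c$ and $c+1$ are in the same block, and
\item $b_{c(i)-1}\,y_i$ for each $i$.
\end{itemize}

The variable $y_i$ ranges over $-\delta^2\overline Z_i$.
We write $y_i=-\delta^2\zeta_i$, and give it the cost $\delta^2g_i(\zeta_i)$.
All other variables range over $[-2U,2U]$, and have the following costs:
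\begin{itemize}
\item $\frac12\Gamma z_{c,\rho}^2$ for $z_{c,\rho}$;
\item $a_c^2/(2\kappa_c)$ for $a_c$, except that the cost is zero in the first column of a block;
\item $\frac12\kappa_cb_c^2$ for $b_c$, except that the cost is zero in the last column of a block, and that $\frac12\delta^2(d_i+1)b_c^2$ is added in the first column of $C_i$.
\end{itemize}
All these functions are convex.

To analyze the program we change coordinates.
Let $u_i$ be the variable $b_c$ in the first column of $C_i$.
Let $\xi_c:=a_c+\kappa_cb_c$ for every $c$, and let $\eta_c:=b_c+a_{c+1}$ whenever $c$ and $c+1$ are in the same block.
Write $\omega:=(\xi,\eta,z)$.
Within a block we have
$$
b_{c+1}=\frac{b_c+\xi_{c+1}-\eta_c}{\kappa_{c+1}}\qquad\text{and}\qquad a_c=\xi_c-\kappa_cb_c .
$$
Hence the variables $(a,b,z)$ and $(u,\omega)$ are related by a linear bijection.
Moreover, if $|u_i|\leq2U$, then for all $c\in C_i$,
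\begin{equation}
\label{eq:rigid}
b_c=u_i+O(\delta U+|\omega|),\qquad a_c=-u_i+O(\delta U+|\omega|).
\end{equation}
We also have the exact relation
\begin{equation}
\label{eq:pair}
a_c+b_c=\xi_c+\delta w_cb_c .
\end{equation}
Informally, the pairs of block $C_i$ all carry the value $u_i$.
The $z$-vertices see only the sums $a_c+b_c$, and these pass on a small multiple of $u_i$, with a sign and size that we control through $w_c$.

Define
$$
B(\omega):=\tfrac12|\eta|^2+\tfrac12\sum_c(\xi_c+\sigma_c)^2+\tfrac12\Lambda(z).
$$
This is a positive definite quadratic form that depends only on $\ell$.
Given $u$, let $\omega^*(u)$ be the point that minimizes
\begin{equation}
\label{eq:inner}
B(\omega)+\delta\sum_iu_i\sum_{c\in C_i}w_c\sigma_c .
\end{equation}
It is a linear function of $\delta u$, so $|\omega^*(u)|=O(\delta|u|)$.

\begin{claim}
\label{claim:approx}
There is a constant $C$, depending only on $\ell$, such that every feasible point of the program satisfies
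$$
\Big|\Phi-B\big(\omega-\omega^*(u)\big)-\delta^2\Psi(u,\zeta)\Big|\leq C\delta\Big(B\big(\omega-\omega^*(u)\big)+\delta^2U^2\Big).
$$
\end{claim}
\begin{proof}
Recall that $\kappa_c=1$ in the first and last columns of each block.
Collecting terms according to the description of $F$ gives
\begin{align*}
\Phi={}&\sum_c\frac{\xi_c^2}{2\kappa_c}+\frac12|\eta|^2+\frac12\Big(\Lambda(z)+\sum_c\sigma_c^2\Big)+\sum_c(a_c+b_c)\sigma_c\\
&+\sum_i\Big(\tfrac12\delta^2(d_i+1)u_i^2+\delta^2g_i(\zeta_i)+\tfrac12y_i^2+y_i\big(b_{c(i)-1}+\xi_{c(i)}+\sigma_{c(i)}\big)\Big).
\end{align*}
We make three replacements in this formula.
\begin{enumerate}
\item We replace $\xi_c^2/(2\kappa_c)$ by $\xi_c^2/2$. The error is $O(\delta|\omega|^2)$.
\item For $c\in C_i$, we replace $a_c+b_c$ by $\xi_c+\delta w_cu_i$. By~\eqref{eq:rigid} and~\eqref{eq:pair}, the error is $O\big(\delta(\delta U+|\omega|)|\omega|\big)$.
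\item We replace the last two terms of the $i$th summand by $-\delta^2\zeta_iu_i$. Since $|y_i|\leq\delta^2U$, it follows from~\eqref{eq:rigid} that the error is $O\big(\delta^2U(\delta U+|\omega|)\big)$.
\end{enumerate}
The total error is $O\big(\delta(|\omega|^2+\delta^2U^2)\big)$.
What remains is the expression~\eqref{eq:inner} plus
\begin{equation}
\label{eq:rest}
\delta^2\sum_i\Big(\tfrac12(d_i+1)u_i^2-\zeta_iu_i+g_i(\zeta_i)\Big).
\end{equation}
To minimize~\eqref{eq:inner} one takes $\eta=0$ and $\xi_c=-\sigma_c$.
So Lemma~\ref{lem:shared}, applied to $\delta u$, shows that its minimum is $\frac12\delta^2\big(u\tr Qu-\sum_id_iu_i^2\big)$.
The expression~\eqref{eq:inner} equals this minimum plus $B(\omega-\omega^*(u))$.
Adding~\eqref{eq:rest}, we obtain exactly $B(\omega-\omega^*(u))+\delta^2\Psi(u,\zeta)$.
Finally, since $B$ is positive definite,
$$
|\omega|^2\leq2|\omega-\omega^*(u)|^2+2|\omega^*(u)|^2=O\Big(B\big(\omega-\omega^*(u)\big)+\delta^2U^2\Big),
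$$
which puts the error in the stated form.
\end{proof}

\begin{claim}
\label{claim:gap}
If $D_0$ is large enough, then $\OPT\leq\delta^2/32$ when $H$ has an $\ell$-clique, and $\OPT\geq3\delta^2/32$ otherwise.
\end{claim}
\begin{proof}
Take $D_0\geq32C$, so that $C\delta U^2\leq1/32$ and in particular $C\delta\leq1$.
If $H$ has no $\ell$-clique, then Claim~\ref{claim:approx} and Lemma~\ref{lem:program} show that every feasible point satisfies
$$
\Phi\geq\delta^2\Psi(u,\zeta)-C\delta^3U^2\geq\delta^2/8-\delta^2/32 .
$$
If $H$ has an $\ell$-clique, take $u$ as in Lemma~\ref{lem:program}, and let $\zeta:=u$ and $\omega:=\omega^*(u)$.
We have $0\leq u_i\leq U$ and $|\omega|=O(\delta U)$.
By~\eqref{eq:rigid}, this point is feasible provided that $D_0$ is large enough.
Claim~\ref{claim:approx} then gives $\Phi\leq C\delta^3U^2\leq\delta^2/32$.
\end{proof}

Let $M:=64D^2$.
The endpoints of all intervals in the program are multiples of $1/M$ and have absolute value at most $2U$, and the cost functions are $O(U)$-Lipschitz.
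We now fix $D_0$ so that Claim~\ref{claim:gap} holds and the program is $M$-bounded.
Then $\OPT\leq2/M$ if $H$ has an $\ell$-clique, and $\OPT\geq6/M$ if not.

Apply Theorem~\ref{th:simulation} to obtain $G$, $\nu$ and $\nu'$.
The graph $H$ has an $\ell$-clique if and only if $\nu-\nu'\mc(G)\leq4/M$, that is, if and only if
$$
\mc(G)\geq t:=\left\lceil\frac{\nu-4/M}{\nu'}\right\rceil .
$$
The graph $F$ has $r=m(R+2)+k$ vertices, which is at most an absolute constant times $\ell^6$.
The same is therefore true of the number $m+4r+5$ of columns of $G$, and hence of its independence number.
Since $M=64D_0^2U^4\leq f(\ell)\,n^{12}$, the graph $G$ has at most $f(\ell)\,n^{36}$ vertices, and the construction takes time $f(\ell)\,n^{O(1)}$.
A polynomial-time algorithm for the maximum cut problem on unit interval graphs would thus solve Clique in time $f(\ell)\,n^{O(1)}$.
\end{proof}

We end with two remarks.
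First, the disjoint union of two copies of $G$ is again a unit interval graph, and its largest cut with sides of equal size has $2\mc(G)$ edges: use a maximum cut in one copy and its reverse in the other.
So the hardness statements of Theorem~\ref{th:main} hold for the maximum bisection problem as well.

Second, the reduction depends on the fact that we minimize $\frac12x\tr A_Fx$, since this is what keeps each sum $a_c+b_c$ close to zero.
It does not apply to the densest $k$-subgraph problem on interval graphs, where the same form is maximized; see~\cite{AMPR26} for recent work on that problem.

\begin{thebibliography}{99}

\bibitem{ABMR23}
R.~Adhikary, K.~Bose, S.~Mukherjee, and B.~Roy.
Complexity of maximum cut on interval graphs.
{\em Discrete Comput. Geom.}, 70, 2023.

\bibitem{AMPR26}
M.~Alimi, T.~M\"omke, A.~Popa, and M.~Ruderer.
NP-hardness and a PTAS for maximum interval multicover, with applications to dense subgraphs.
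arXiv:2611.04889, 2026.

\bibitem{BR22}
A.~Barsukov and B.~Roy.
Maximum cut on interval graphs of interval count two is NP-complete.
arXiv:2203.06630, 2022.

\bibitem{BFGKN04}
H.~L. Bodlaender, C.~M.~H. de~Figueiredo, M.~Gutierrez, T.~Kloks, and R.~Niedermeier.
Simple max-cut for split-indifference graphs and graphs with few $P_4$'s.
In {\em Proc. WEA 2004}, LNCS 3059, 2004.

\bibitem{BKN99}
H.~L. Bodlaender, T.~Kloks, and R.~Niedermeier.
Simple max-cut for unit interval graphs and graphs with few $P_4$s.
{\em Electron. Notes Discrete Math.}, 3, 1999.

\bibitem{BES17}
A.~Boyac{\i}, T.~Ekim, and M.~Shalom.
A polynomial-time algorithm for the maximum cardinality cut problem in proper interval graphs.
{\em Inform. Process. Lett.}, 121, 2017.

\bibitem{DF95}
R.~G. Downey and M.~R. Fellows.
Fixed-parameter tractability and completeness II: On completeness for W[1].
{\em Theoret. Comput. Sci.}, 141, 1995.

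\bibitem{FMOS24}
C.~M.~H. de~Figueiredo, A.~A. de~Melo, F.~S. Oliveira, and A.~Silva.
Maximum cut on interval graphs of interval count four is NP-complete.
{\em Discrete Comput. Geom.}, 71, 2024.

\bibitem{GKO21}
R.~Ganian, F.~Klute, and S.~Ordyniak.
On structural parameterizations of the bounded-degree vertex deletion problem.
{\em Algorithmica}, 83, 2021.

\bibitem{HMP09}
P.~Heggernes, D.~Meister, and C.~Papadopoulos.
A new representation of proper interval graphs with an application to clique-width.
{\em Electron. Notes Discrete Math.}, 32, 2009.

\bibitem{Joh85}
D.~S. Johnson.
The NP-completeness column: An ongoing guide.
{\em J. Algorithms}, 6(3), 1985.

\bibitem{JV15}
G.~Joret and A.~Vetta.
Reducing the rank of a matroid.
{\em Discrete Math. Theor. Comput. Sci.}, 17(2), 2015. arXiv:1211.4853.

\bibitem{KKR06}
J.~Kempe, A.~Kitaev, and O.~Regev.
The complexity of the local Hamiltonian problem.
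{\em SIAM J. Comput.}, 35(5), 2006.

\bibitem{KMN21}
J.~Kratochv\'il, T.~Masa\v{r}\'ik, and J.~Novotn\'a.
$\mathcal U$-bubble model for mixed unit interval graphs and its applications: The MaxCut problem revisited.
{\em Algorithmica}, 83, 2021.

\end{thebibliography}

\end{document}
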